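\documentclass[reqno,a4paper,oneside,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Theta divisors and the collapse map]{Chern-Dold character, theta divisors and the Pontryagin-Thom collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buchstaber and Veselov that the theta divisors of general principally polarised abelian varieties are smooth irreducible representatives of the coefficients of the Chern-Dold character in complex cobordisms. The cobordism class is found by applying the definition of this character to one collapse map. No Todd class, Chern numbers or generators of the cobordism ring are needed. Smoothness and irreducibility are proved as well, and the same map gives the action of the Landweber-Novikov operations.
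\end{abstract}

\maketitle

\section{Introduction}

Complex cobordism theory $U^*$ is linked with ordinary cohomology by the Chern-Dold character
$$
ch_U: U^*(X)\to H^*(X,\Omega_U\otimes\mathbb Q), \qquad \Omega_U=U^*(pt),
$$
whose study was begun by Buchstaber \cite{B}. This multiplicative transformation is characterised by two properties:
\begin{itemize}
\item[(C1)] it is a transformation of cohomology theories, so it commutes with pull-backs and with the suspension isomorphism $\sigma$;
\item[(C2)] for $X=pt$ it is the canonical map $\Omega_U\to\Omega_U\otimes\mathbb Q$.
\end{itemize}

Denote by $u\in U^2(\mathbb CP^\infty)$ and $z\in H^2(\mathbb CP^\infty,\mathbb Z)$ the classes dual to a hyperplane, and write
\begin{equation}\label{beta}
ch_U(u)=\beta(z)=z+\sum_{n=1}^\infty b_n\frac{z^{n+1}}{(n+1)!},
\qquad b_n\in\Omega_U^{-2n}\otimes\mathbb Q.
\end{equation}
This series is the exponential of the formal group of geometric cobordisms. Buchstaber proved in 1970 that $b_n=[\mathcal B^{2n}]$ for some stably complex manifolds ($U$-manifolds) $\mathcal B^{2n}$. Fifty years later he and Veselov found irreducible algebraic representatives of these classes.

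\begin{Theorem}[Buchstaber and Veselov {\cite[Theorem 1.1]{BV}}]\label{main}
For every $n\geq1$ the theta divisor $\Theta^n$ of a general principally polarised abelian variety of dimension $n+1$ is a smooth projective variety. Whenever $\Theta^n$ is smooth, it is irreducible and
$$
[\Theta^n]=b_n=[\mathcal B^{2n}].
$$
\end{Theorem}

As in \cite{BV}, we regard $\Omega_U$ as a subring of $\Omega_U\otimes\mathbb Q$, since it has no torsion \cite{Mil,Nov62}. This fact is what allows (\ref{beta}) to determine an integral class $[\mathcal B^{2n}]$, and it plays no other role below.

The proof in \cite{BV} is indirect. One computes the Chern numbers of the theta divisors and concludes from the Milnor-Novikov theory that they generate $\Omega_U\otimes\mathbb Q$. This is used to identify a certain characteristic class with the Todd class in complex cobordisms, from which $ch_U$ is recovered by a relation established in \cite{B}.

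The purpose of this paper is to show that all these steps can be left out. Instead of working on the divisor, we work on the abelian variety $A$ which contains it. Since $A$ is parallelisable, a sphere maps with degree one onto a suspension of $A$. Properties (C1) and (C2), applied to this map, give the first equality in
$$
[\Theta^n]=(\beta(D),\langle A\rangle)=b_n\frac{(D^{n+1},\langle A\rangle)}{(n+1)!}=b_n,
$$
where $D$ is the polarisation class and $\langle A\rangle$ is the fundamental cycle. This is the whole computation. It does not assume the existence of the manifolds $\mathcal B^{2n}$, and so reproves it.

The tools are classical. The collapse map underlies the topological Riemann-Roch theorems of Atiyah and Hirzebruch \cite{AH} (see also Dyer \cite{Dyer}). Our Lemma \ref{key} is the parallelisable case of the cobordism version \cite{B}, and we prove it from the definitions. The first equality above is a form of Hirzebruch's formula for the virtual genus \cite{Hirz}. The closest calculation known to us appears in the introduction to Buchstaber and Kornev \cite{BK}, where the class of a Stong manifold in a product of two-spheres is found in a similar form by means of the universal characteristic series. Our contribution is the observation that Theorem \ref{main} needs only the parallelisable case, and that this case needs no characteristic classes.

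Section 2 recalls the Pontryagin-Thom construction and contains the lemma. Theorem \ref{main} is proved in section 3. In section 4 we derive the main accompanying formulae of \cite{BV} in the same way, and in the last section we compare the two proofs.

\section{Complex cobordisms and the Pontryagin-Thom construction}

We need only the basic definitions, which can be found in \cite{Stong,Quil}.

Let $MU(d)$ be the Thom space of the universal complex vector bundle of rank $d$, and $u_d\in\widetilde U^{2d}(MU(d))$ be its canonical Thom class. Adding a trivial bundle gives the structure map
$$
e:\Sigma^{2N}MU(d)\to MU(N+d), \qquad e^*u_{N+d}=\sigma^{2N}u_d.
$$

Let $Y$ be a closed submanifold of a closed oriented manifold $X$, with complex normal bundle of rank $d$, and let $X_+$ denote $X$ with a disjoint base point. The {\it Pontryagin-Thom map} $t_Y:X_+\to MU(d)$ is the classifying bundle map on a tubular neighbourhood of $Y$, and sends everything else to the base point. The cobordism class {\it dual} to $Y$ is
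$$
\{Y\}=t_Y^*u_d\in U^{2d}(X).
$$
Two special cases will be used.

(a) Let $d=1$. The Thom space of the normal bundle of $\mathbb CP^{m-1}\subset\mathbb CP^m$ is $\mathbb CP^m$ itself, so $MU(1)=\mathbb CP^\infty$, with Thom classes $u$ in cobordisms and $z$ in cohomology. Thus $t_Y^*u=\{Y\}$, while $t_Y^*z$ is the class $D\in H^2(X,\mathbb Z)$ Poincar\'e dual to $Y$. Pulling back (\ref{beta}), we get
\begin{equation}\label{divisor}
ch_U\{Y\}=\beta(D).
\end{equation}

(b) Let $Y\subset\mathbb R^{2m}\subset S^{2m}$. Then the class dual to $Y$ is $\sigma^{2m}[Y]$. This is the rule by which a $U$-manifold $Y$ defines an element $[Y]$ of $U^*(pt)$. A compact complex manifold $Y$ is viewed as a $U$-manifold by embedding it with large codimension and choosing the complex structure on the normal bundle $\nu Y$ so that the resulting structure on $\nu Y\oplus TY=Y\times\mathbb R^{2m}$ is homotopic to the standard one.

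\begin{Lemma}\label{key}
For any closed complex submanifold $Y$ of a complex torus $A$ we have in $\Omega_U\otimes\mathbb Q$
$$
[Y]=(ch_U\{Y\},\langle A\rangle).
$$
\end{Lemma}

\begin{proof}
Embed $A$ in $\mathbb R^{2m}\subset S^{2m}$ as in (b). The complex bundles $TA$ and $\nu A\oplus TA$ are trivial, so after increasing $m$ the complex bundle $\nu A$ is trivial too. Hence $A$ has a tubular neighbourhood $\mathbb C^N\times A$. Collapsing its complement to a point, we obtain a map
$$
c:S^{2m}\to\Sigma^{2N}A_+.
$$

If $\nu$ is the normal bundle of $Y$ in $A$, then its normal bundle in the sphere is $\mathbb C^N\oplus\nu$. This complex structure is the one required in (b), because $\mathbb C^N\oplus\nu\oplus TY=(\nu A\oplus TA)|_Y$. The composition $e\circ\Sigma^{2N}t_Y\circ c$ classifies this bundle on a tubular neighbourhood of $Y$ and is constant outside it, so it is the Pontryagin-Thom map of $Y\subset S^{2m}$. By (b),
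\begin{equation}\label{cU}
c^*\sigma^{2N}\{Y\}=\sigma^{2m}[Y].
\end{equation}

The map $c$ is an orientation preserving homeomorphism over $\mathbb C^N\times A$, so it takes $\langle S^{2m}\rangle$ to the suspension of $\langle A\rangle$. Hence for every ordinary cohomology class $a$ of $A$, with any coefficients,
\begin{equation}\label{cH}
c^*\sigma^{2N}a=\sigma^{2m}(a,\langle A\rangle).
\end{equation}

Now apply $ch_U$ to (\ref{cU}). By (C1) and (C2) the result is $c^*\sigma^{2N}ch_U\{Y\}=\sigma^{2m}[Y]$, and the claim follows from (\ref{cH}) with $a=ch_U\{Y\}$.
\end{proof}

\section{Theta divisors and the coefficients of the Chern-Dold character}

Put $g=n+1$. We recall the standard description of principally polarised abelian varieties \cite{BL}. They are the projective tori
$$
A=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g),
$$
where $\tau$ belongs to the Siegel space $\mathcal H_g$ of symmetric complex $g\times g$ matrices with positive definite imaginary part. Up to translation, $\Theta^n\subset A$ is the divisor of zeros of the function
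$$
\theta(w,\tau)=\sum_{l\in\mathbb Z^g}e^{\pi i\,l^T\tau l+2\pi i\,l^Tw}, \qquad w\in\mathbb C^g.
$$
Its dual class $D\in H^2(A,\mathbb Z)$ is the principal polarisation. This means that $D$ is represented by a K\"ahler form $\omega$, and that
$$
D=x_1y_1+\dots+x_gy_g
$$
for some basis $x_1,y_1,\dots,x_g,y_g$ of $H^1(A,\mathbb Z)$.

The ring $H^*(A,\mathbb Z)$ is the exterior algebra on this basis. Hence every class $E\in H^2(A,\mathbb Z)$ is a sum of commuting integral classes $\varepsilon_i$ with $\varepsilon_i^2=0$, so that
$$
E^g=g!\sum_{i_1<\dots<i_g}\varepsilon_{i_1}\cdots\varepsilon_{i_g}.
$$
It follows that
\begin{equation}\label{degree}
(E^g,\langle A\rangle)\in g!\,\mathbb Z, \qquad (D^g,\langle A\rangle)=g!,
\end{equation}
where the sign in the second formula is fixed by $\int_A\omega^g>0$.

The smoothness of the general theta divisor is due to Andreotti and Mayer \cite{AM}, and is quoted from them in \cite{BV}. For completeness we include a version of the classical argument with the heat equation.

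\begin{prop}\label{smooth}
The divisor $\Theta^n$ is smooth for all $\tau$ outside a proper closed analytic subset of $\mathcal H_g$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of those $\tau$ for which $\theta(\cdot,\tau)$ has a multiple zero. The equations $\theta=d_w\theta=0$ define a closed analytic subset in the family of compact tori over $\mathcal H_g$, and $\mathcal N$ is its projection. So $\mathcal N$ is closed and analytic by Remmert's proper mapping theorem. It remains to show that it has measure zero.

Write $\partial_j=\partial/\partial w_j$. For each multi-index $\alpha$ consider the manifold
$$
Z_\alpha=\{\partial^\alpha\theta=0,\ d(\partial^\alpha\theta)\neq0\}\subset\mathbb C^g\times\mathcal H_g.
$$
Let $w$ be a zero of $\theta(\cdot,\tau)$ of order $p\geq2$. The order is finite, since the Fourier coefficients of $\theta(\cdot,\tau)$ are non-zero. Choose $\alpha$ with $|\alpha|=p-2$ and $j\leq k$ such that $F=\partial^\alpha\theta$ satisfies $\partial_j\partial_kF(w,\tau)\neq0$. Termwise differentiation gives the heat equation
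$$
\partial_j\partial_kF=2\pi i\,(1+\delta_{jk})\frac{\partial F}{\partial\tau_{jk}}.
$$
Thus at $(w,\tau)$ we have $F=0$, $d_wF=0$ and $d_\tau F\neq0$. This point therefore lies on $Z_\alpha$, and the tangent space to $Z_\alpha$ there projects into the hyperplane $\ker d_\tau F$. So every $\tau\in\mathcal N$ is a critical value of one of the countably many projections $Z_\alpha\to\mathcal H_g$, and $\mathcal N$ has measure zero by Sard's theorem.
\end{proof}

In an algebraic family the locus of singular fibres is Zariski closed, so the word ``general'' can also be understood in the Zariski topology of the moduli space.

For irreducibility, a count of self-intersection numbers, of a kind familiar in the theory of abelian varieties, replaces the Lefschetz hyperplane theorem.

\begin{prop}\label{irr}
If $\Theta^n$ is smooth, then it is irreducible.
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_r$ be the irreducible components of $\Theta^n$ and $D_1,\dots,D_r$ be their dual classes, so that $D=D_1+\dots+D_r$. By smoothness the components are disjoint, so $D_iD_j=0$ for $i\neq j$. Hence
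$$
(D_j^g,\langle A\rangle)=(D^{g-1}D_j,\langle A\rangle)=\int_{Y_j}\omega^{g-1}>0.
$$
By (\ref{degree}), these $r$ positive numbers are multiples of $g!$ and their sum is $g!$. Therefore $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Being a divisor in a projective variety, $\Theta^n$ is projective. It is smooth for general $A$ by Proposition \ref{smooth}. Whenever it is smooth, it is irreducible by Proposition \ref{irr}, and Lemma \ref{key} together with (\ref{divisor}) and (\ref{degree}) gives
\[
[\Theta^n]=(ch_U\{\Theta^n\},\langle A\rangle)=(\beta(D),\langle A\rangle)
=b_n\frac{(D^{n+1},\langle A\rangle)}{(n+1)!}=b_n.\qedhere
\]
\end{proof}

\section{Landweber-Novikov operations and decomposition of cobordism classes}

The two corollaries below are results of \cite{BV}. They are not needed for Theorem \ref{main}, and are included to show that the shorter route still leads to them.

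The Landweber-Novikov operations $S_\lambda$, indexed by partitions $\lambda$, commute with pull-backs and suspension. They satisfy $S_{(k)}u=u^{k+1}$, and $S_\lambda u=0$ if $\lambda$ has at least two parts \cite{Land,Nov67}.

A smooth subvariety $Y\subset A$ is transversal to the translate $\Theta^n+a$ whenever $a$ is a regular value of the difference map $Y\times\Theta^n\to A$, and hence for general $a$. Cutting $\Theta^n$ successively by $k\leq n$ general translates, we obtain a smooth variety $\Theta_k^{n-k}$. For $k<n$ it is irreducible, since an effective ample divisor on a connected smooth projective variety of dimension at least two is connected \cite[III.7.9]{Hart}.

\begin{Corollary}
If $\lambda$ has at least two parts, then $S_\lambda[\Theta^n]=0$. For $1\leq k\leq n$
$$
S_{(k)}[\Theta^n]=[\Theta_k^{n-k}]=(n+1)!\,\operatorname*{Res}_{z=0}\frac{\beta(z)^{k+1}}{z^{n+2}}\,dz.
$$
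\end{Corollary}

\begin{proof}
Translations are homotopic to the identity, and a transversal intersection is dual to the product of the dual classes. So $\{\Theta_k^{n-k}\}=\{\Theta^n\}^{k+1}$. As $\{\Theta^n\}$ is a pull-back of $u$, the class $S_\lambda\{\Theta^n\}$ equals $\{\Theta_k^{n-k}\}$ for $\lambda=(k)$ and vanishes if $\lambda$ has at least two parts. Applying $S_\lambda$ to (\ref{cU}), we get the stated values of $S_\lambda[\Theta^n]$. Finally, Lemma \ref{key} and the multiplicativity of $ch_U$ give $[\Theta_k^{n-k}]=(\beta(D)^{k+1},\langle A\rangle)$, which is the stated residue by (\ref{degree}).
\end{proof}

For $\lambda=(i_1,\dots,i_s)$ put $\Theta^\lambda=\prod_j\Theta^{i_j}$ and $(\lambda+1)!=\prod_j(i_j+1)!$. Let $c^\nu_\lambda(M)$ be the Chern number of the stable normal bundle of $M$ given by the monomial symmetric function $m_\lambda$.

\begin{Corollary}\label{dec}
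For every $U$-manifold $M$ of real dimension $2n$
$$
[M]=\sum_{|\lambda|=n}c^\nu_\lambda(M)\frac{[\Theta^\lambda]}{(\lambda+1)!}.
$$
\end{Corollary}

\begin{proof}
The product map $MU(1)^{\wedge d}\to MU(d)$ is injective in cohomology by the splitting principle. In both theories it pulls the Thom class back to the product of the Thom classes. Hence $ch_U(u_d)$ is the cohomological Thom class multiplied by
$$
\prod_{i=1}^d\frac{\beta(z_i)}{z_i}=\sum_\lambda m_\lambda(z_1,\dots,z_d)\frac{[\Theta^\lambda]}{(\lambda+1)!},
$$
where $z_i$ are the Chern roots and we have used Theorem \ref{main}. Pull this expression for $ch_U(u_d)$ back by the Pontryagin-Thom map of $M\subset S^{2n+2d}$ and evaluate on the sphere. By (b), (C1) and (C2), the result is the required formula.
\end{proof}

\section{Discussion: comparison with the original proof}

The identification of $[\Theta^n]$ in \cite{BV} rests on four ingredients:
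\begin{itemize}
\item the existence and uniqueness of the cobordism Todd class $Td_U$ from \cite{B};
\item the relation $Td_U(\eta)\,ch_U(u)=z$ for the hyperplane bundle $\eta$;
\item the Whitney formula for the monomial Chern classes, and the normal Chern numbers of $\Theta^n$;
\item the Milnor-Novikov criterion for generators of $\Omega_U\otimes\mathbb Q$.
\end{itemize}
None of them occurs in sections 2 and 3. From the original calculation we keep only the degree $(D^g,\langle A\rangle)=g!$. Each $n$ is treated separately, and even the multiplicativity of $ch_U$ is first used in section 4. Nor do we use the theorem that Chern numbers determine a rational cobordism class, on which any proof by comparison of Chern numbers depends. Both this theorem and the fact that the theta divisors generate $\Omega_U\otimes\mathbb Q$ in even degrees now follow from Corollary \ref{dec}.

The proof also relates the factorials in (\ref{beta}) to stable homotopy theory. By (\ref{cH}) and (\ref{degree}), the map
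$$
\Sigma^{2N}t_{\Theta^n}\circ c:S^{2N+2g}\to\Sigma^{2N}\mathbb CP^\infty
$$
has Hurewicz image $g!$ times a generator of $H_{2g}(\mathbb CP^\infty,\mathbb Z)$. The image of the stable Hurewicz homomorphism in this group is known to have index exactly $g!$ (see Mosher \cite{Mosher}). Thus a principally polarised abelian variety, framed as above and taken with its theta divisor, represents a generator of $\pi^s_{2g}(\mathbb CP^\infty)$ modulo torsion.

\end{document}
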